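\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\bN}{\mathbb N}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bT}{\mathbb T}
\newcommand{\Bad}{\mathbf{Bad}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Circle coverings by lacunary dilates]{Circle coverings by lacunary dilates: a short proof by positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(q_n)_{n\in\bN}$ be a real lacunary sequence and let $\mu$ be a probability measure with polynomial Fourier decay. Hauke, Shubin, Stefanescu and Zafeiropoulos proved that, for $\mu$-almost every $x$, the arcs of radius $C/n$ around the points $q_nx$ cover every point of the circle infinitely often, with $C$ independent of $\mu$.

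We give a short, self-contained proof, which also yields a smaller constant and needs less Fourier decay. An uncovered point is detected by a product of non-negative trigonometric polynomials. Positivity lets us remove the factors one at a time, and the only arithmetic input is that an open interval of length one contains at most one integer. We also give a short proof of the matching non-covering theorem, without Fourier analysis.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Random covering}

Place arcs of lengths $\ell_1\ge\ell_2\ge\cdots$ on the circle $\bT=\bR/\bZ$, with independent uniform centers. Dvoretzky~\cite{Dv} asked when, almost surely, no point of $\bT$ is left uncovered. After work of Billard, Kahane and others (see~\cite[Chapter~11]{Kah}), Shepp~\cite{Sh} found the exact criterion. For $\ell_n=a/n$, it says that all points are almost surely covered infinitely often if and only if $a\ge1$.

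\subsection*{Metric covering}

Now take the centers to be $q_nx \bmod 1$, so that all the randomness lies in a single number $x$. For $q_n=2^n$ and Lebesgue-almost every $x$, covering with lengths $n^{-1+\eps}$ follows from the work of Fan, Schmeling and Troubetzkoy~\cite{FST}. Hauke, Shubin, Stefanescu and Zafeiropoulos~\cite[Theorem~1.1]{HSSZ} reached the order $1/n$, for all lacunary sequences and a large class of measures. Our main purpose is a simpler proof of their theorem, in the following explicit form.

\begin{thm}\label{thm1}
Let $(q_n)_{n\in\bN}$ be a real sequence with $q_{n+1}/q_n\ge r>1$ for all $n$, and put
\[
 \kappa:=\frac{r+1}{r-1},\qquad C:=1100\,\kappa .
\]
Let $\mu$ be a probability measure on $[0,1)$ such that, for some $\eta>0$,
\begin{equation}\label{decay}
 |\widehat\mu(t)|\ll(1+|t|)^{-\eta}.
\end{equation}
Then $\mu$-almost every $x$ has the following property: for every $\delta\in\bR$,
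\[
 \norm{q_nx-\delta}<\frac Cn\qquad\text{for infinitely many } n\ge1 .
\]
\end{thm}

\begin{remark*}
The constant in~\cite{HSSZ} is $4000\,d$, where $d=\lfloor\log10/\log r\rfloor+1$. Ours is smaller for every $r$, because $\kappa\le1+2/\log r\le2d$. The proof also works with $|\widehat\mu(t)|\ll\exp(-(\log\log|t|)^2)$, $|t|\to\infty$, in place of~\eqref{decay}; see the remark in Section~\ref{sec_upper}.
\end{remark*}

The order $1/n$ cannot be improved, by~\cite[Theorem~1.2]{HSSZ}. We reprove this result as well.

\begin{thm}\label{thm2}
Let $0<\eps\le1$, and let $(q_n)_{n\in\bN}$ be a real sequence such that
\begin{equation}\label{gap}
 \frac{q_{n+1}}{q_n}>1+\frac1{n^{1-\eps}}
\end{equation}
for all large $n$. Then for Lebesgue-almost every $x\in[0,1)$ there is a $\delta_0\in[0,1)$ with
\[
 \norm{q_nx-\delta_0}\ge\frac{\eps}{8n}\qquad\text{for all large } n .
\]
\end{thm}

The proof of Theorem~\ref{thm1} in~\cite{HSSZ}, the only earlier one we know of, encodes an uncovered point as a path in a colored tree. The sequence is thinned twice. Smoothing, Poisson summation and truncation then bound the probability of a path through $R+1$ levels by the integral of a product of $R+1$ squared exponential sums. This product is expanded in full, which leads to a weighted Diophantine counting problem in $4(R+1)$ variables. Each level contributes a shift to the levels below it, so the count requires an estimate for $|kq_m-hq_n-B|<Q$ that is uniform in $B$~\cite[Lemma~3.3]{HSSZ}.

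We keep two ideas from that proof: a product of squares over separated blocks, and a union bound over the position of the uncovered point. The difference is that we analyze only the \emph{last} factor. Its low-frequency part is at most $1/5$ at every point, and the other factors are non-negative, so this part can be taken out of the integral. Its high frequencies are too large to be cancelled by the other factors, so~\eqref{decay} disposes of them. The counting problem across levels and the shift $B$ never arise, and what remains is an unweighted count of a few lines. An explicit polynomial replaces the smoothing, Poisson summation and truncation. We need neither the tree nor a reduction to large $r$.

Splitting a squared block sum into high and low frequencies, and bounding the low part pointwise, is a device from the work of Takahashi~\cite{Ta} and Philipp~\cite{Ph} on the law of the iterated logarithm; see also~\cite[Section~3]{AHL}. Block-by-block recursions were recently used by Peres and Yang~\cite{PY1,PY2} for the related problem of the largest gap among the first $N$ points. The constant $\kappa$ appears in~\cite{PY1}, from the same geometric series as here. In~\cite{PY2} the gap is shown to be asymptotic to $(\log N)/N$ under~\eqref{decay}, by means of local averages of indicator functions, compensated survival weights and trigonometric approximation.

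For Theorem~\ref{thm2} we follow the plan of~\cite{HSSZ}, namely a recursion for the surviving set and a second moment split into near and far pairs. As in Billard's method~\cite[Chapter~11]{Kah}, we track the length of the surviving set. Correlations are estimated by freezing the slow arcs during one period of a fast arc, a form of the scale separation in~\cite{PS,PY1}. This removes the conditioning, the buffer blocks and the Fourier analysis.

\subsection*{Littlewood--Cassels problem}

Let $\Bad$ be the set of badly approximable numbers in $[0,1)$. Let $\mathcal K\supset\Bad$ be the set of irrationals in $[0,1)$ whose continued fraction denominators grow at most exponentially. Theorem~\ref{thm1} has the following consequence~\cite[Corollary~1.3]{HSSZ}, which continues a line of work including~\cite{PV,HJK,CZ,CT,St}.

\begin{cor}\label{cor1}
For $\alpha\in\mathcal K$ and $\gamma\in\bR$ there are a constant $C'$ and a set $\mathbb G\subseteq\Bad$ of Hausdorff dimension $1$ such that, whenever $\beta\in\mathbb G$ and $\delta\in\bR$,
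\[
 n\norm{n\alpha-\gamma}\norm{n\beta-\delta}\le\frac{C'}{\log n}\qquad\text{for infinitely many } n .
\]
\end{cor}

The deduction is the usual one, and we recall it in a few lines. The separate results of~\cite{HSSZ} on a random Littlewood--Cassels model and on fractal intersections are not treated here.

\subsection*{Structure of the paper}

Section~\ref{sec_frame} constructs the product that detects an uncovered point and illustrates it with independent centers. Section~\ref{sec_upper} proves Theorem~\ref{thm1} and Corollary~\ref{cor1}. Section~\ref{sec_lower}, which is independent of the other two, proves Theorem~\ref{thm2}.

\subsection*{Notation}

We write $\norm{t}$ for the distance from $t$ to $\bZ$, and set $e(t)=e^{2\pi it}$ and $\widehat\mu(t)=\int e(tx)\,d\mu(x)$. In a finite sum of terms $a\,e(\omega x)$, the numbers $a$ are the \emph{coefficients} and the real numbers $\omega$ are the \emph{frequencies}. Lebesgue measure is $\lambda$, logarithms are natural, and $f\ll g$ means $f=O(g)$.

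\section{Polynomial majorant framework}\label{sec_frame}

\subsection*{Setup}

We need a trigonometric polynomial of mean zero that is at least $1$ outside a short arc. Such polynomials are classical, and one could use Selberg's minorant~\cite[Chapter~1]{Mo}. The following direct construction is enough.

\begin{lemma}\label{poly}
For every even $H\ge2$ there is a real-valued polynomial
\[
 u_H(t)=\sum_{0<|h|<H}b_h\,e(ht),\qquad |b_h|\le6,
\]
such that $u_H(t)\ge1$ whenever $\norm t\ge1/H$.
\end{lemma}

\begin{proof}
Let $M=H/2$, take the Fej\'er kernel
\[
 F(t)=\sum_{|h|<M}\Big(1-\frac{|h|}M\Big)e(ht)=\frac{\sin^2\pi Mt}{M\sin^2\pi t},
\]
and put $W(t)=F(t)\big(F(t)/M-\sin^2\pi Mt\big)$. This polynomial has degree less than $H$. If $\norm t\ge1/H$, then $M|\sin\pi t|\ge2M\norm t\ge1$, so $W(t)\le0$. Since $0\le F\le M$, we have $|W|\le F$, so all coefficients of $W$ have modulus at most $\int_0^1F=1$. Finally, $F$ is orthogonal to $\cos2\pi Mt$, so the mean of $W$ is
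\[
 w=\frac1M\sum_{|h|<M}\Big(1-\frac{|h|}M\Big)^2-\frac12=\frac{2M^2+1}{3M^2}-\frac12>\frac16 .
\]
Take $u_H=1-W/w$.
\end{proof}

Let $A$ be a positive integer and $(X_n)_{n\in\bN}$ a sequence of points of $\bT$. For $j\ge1$ define
\begin{equation}\label{fj}
 H_j:=4^j,\qquad N_j:=AH_j,\qquad
 f_j(\delta):=\bigg(\frac1{N_j}\sum_{N_j<n\le2N_j}u_{H_j}(X_n-\delta)\bigg)^2\ge0 .
\end{equation}

\begin{lemma}\label{detect}
Let $i\ge1$, and suppose that some $\delta$ satisfies $\norm{X_n-\delta}\ge3A/n$ for all $n>N_i$. Then
\begin{equation}\label{majorant}
 \sum_{0\le a<4^j}(f_i\cdots f_j)\Big(\frac a{4^j}\Big)\ge1\qquad\text{for every } j\ge i .
\end{equation}
\end{lemma}

\begin{proof}
Choose $a$ with $\norm{\delta-a/4^j}\le1/(2H_j)$. For $i\le\ell\le j$ and $N_\ell<n\le2N_\ell$,
\[
 \norm{X_n-\frac a{4^j}}\ge\frac3{2H_\ell}-\frac1{2H_j}\ge\frac1{H_\ell}.
\]
By Lemma~\ref{poly}, each factor $f_\ell(a/4^j)$ is therefore at least $1$.
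\end{proof}

\subsection*{Independent centers}

As an illustration, let the $X_n$ be independent and uniform, and take $A=360$. For fixed $\delta$ the $f_j(\delta)$ are independent, with means $N_j^{-1}\sum_h|b_h|^2\le72/A=1/5$. The sum in~\eqref{majorant} thus has mean at most $4^j5^{i-1-j}$, which tends to $0$ as $j\to\infty$. Hence arcs of radius $3A/n$ almost surely cover every point infinitely often. We now show that lacunary dilates gain the same factor $1/5$ from each block.

\section{The covering case}\label{sec_upper}

\subsection*{Reduction to a product estimate}

All $q_n$ have the same sign. Replacing $(q_n,\delta)$ by $(-q_n,-\delta)$ if necessary, we assume that they are positive. In~\eqref{fj} take
\[
 X_n=q_nx,\qquad A=\lceil360\kappa\rceil,
\]
and write $f_j(x,\delta)$ to show the dependence on $x$.

\begin{prop}\label{product}
For every $i\ge1$ there is a $K_i<\infty$ such that, for all $j\ge i$ and all $\delta\in\bR$,
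\[
 \int f_i(x,\delta)\cdots f_j(x,\delta)\,d\mu(x)\le K_i\,5^{-j}.
\]
\end{prop}

Theorem~\ref{thm1} follows at once. Since $3A\le C$, any $x$ for which its conclusion fails satisfies the hypothesis of Lemma~\ref{detect}, and hence~\eqref{majorant}, for some $i$. For fixed $i$, Markov's inequality and Proposition~\ref{product} show that the set of $x$ satisfying~\eqref{majorant} has measure at most $K_i(4/5)^j$ for every $j\ge i$. So this set is $\mu$-null, and so is the union over $i$.

\subsection*{Proof of Proposition~\ref{product}: Fourier analysis}

Fix $i$ and $\delta$. Put $P_j=f_i\cdots f_j$, regarded as a function of $x$, and $P_{i-1}=1$. Opening the square in~\eqref{fj} gives
\begin{equation}\label{expand}
 f_j(x,\delta)=\frac1{N_j^2}\sum_{N_j<m,n\le2N_j}\ \sum_{0<|h|,|k|<H_j}
 b_hb_k\,e\big(-(h+k)\delta\big)\,e\big((hq_m+kq_n)x\big).
\end{equation}
Write $f_j=L_j+R_j$, where $L_j$ consists of the terms with
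\begin{equation}\label{lowfreq}
 |hq_m+kq_n|<\tfrac12q_{N_j}.
\end{equation}
We check in the next subsection that
\begin{equation}\label{low}
 |L_j(x)|\le\tfrac15\qquad\text{for all } x\in\bR .
\end{equation}
Since $P_{j-1}\ge0$, this gives
\begin{equation}\label{step}
 \int P_j\,d\mu\le\frac15\int P_{j-1}\,d\mu+\bigg|\int P_{j-1}R_j\,d\mu\bigg| .
\end{equation}

By~\eqref{expand}, the frequencies of $P_{j-1}$ have modulus at most
\[
 \sum_{1\le\ell<j}2H_\ell\,q_{2N_\ell}\le H_j\,q_{N_j/2}\le H_j\,r^{-N_j/2}q_{N_j}\le\tfrac14q_{N_j},
\]
where the last step uses $r^{N_j/2}\ge(r-1)N_j/2\ge4H_j$. Those of $R_j$ have modulus at least $\frac12q_{N_j}$. Hence all frequencies of $P_{j-1}R_j$ have modulus at least $\frac14q_{N_j}$. Moreover, the moduli of the coefficients of $f_\ell$ add up to at most $(12H_\ell)^2$, and the same holds for $R_\ell$. Integrating term by term, we see that the last term of~\eqref{step} is at most
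\[
 E_j:=144^j\,4^{j(j+1)}\sup_{|t|\ge q_{N_j}/4}|\widehat\mu(t)| .
\]
As $q_{N_j}\ge q_1r^{4^j}$, the supremum is $O(r^{-\eta4^j})$ by~\eqref{decay}, and so
\begin{equation}\label{summable}
 \sum_{\ell\ge1}5^\ell E_\ell<\infty .
\end{equation}
Multiplying~\eqref{step} by $5^j$ and iterating, we obtain
\[
 5^j\int P_j\,d\mu\le5^{i-1}+\sum_{\ell\ge1}5^\ell E_\ell=:K_i ,
\]
which depends on neither $j$ nor $\delta$.

\subsection*{Proof of Proposition~\ref{product}: Counting problem}

It remains to verify~\eqref{low}. Fix $m\le n$ in $(N_j,2N_j]$. Dividing~\eqref{lowfreq} by $q_m$ gives
\[
 \Big|h+k\frac{q_n}{q_m}\Big|<\frac12 .
\]
Thus $k$ determines $h$, and $0<|k|\,r^{n-m}<|h|+\frac12<H_j$. This leaves at most $2H_jr^{-|n-m|}$ pairs $(h,k)$, and by symmetry the same bound holds when $m>n$. Since $\sum_{v\in\bZ}r^{-|v|}=\kappa$, the sum $L_j$ has at most $2\kappa H_jN_j$ terms. Each has modulus at most $36/N_j^2$, so
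\[
 |L_j(x)|\le\frac{72\kappa}A\le\frac15 .
\]
This proves Proposition~\ref{product}, and with it Theorem~\ref{thm1}. \qed

\begin{remark*}
Hypothesis~\eqref{decay} was used only to obtain~\eqref{summable}. Suppose instead that $|\widehat\mu(t)|\ll\exp(-(\log\log|t|)^2)$ as $|t|\to\infty$. For large $j$ we have $\log\log(q_{N_j}/4)\ge j\log4-O(1)$, and so
\[
 5^jE_j\le\exp\big((\log4-(\log4)^2)j^2+O(j)\big).
\]
Since $\log4>1$, \eqref{summable} still holds.
\end{remark*}

\subsection*{Proof of Corollary~\ref{cor1}}

We argue as in~\cite{PV,HSSZ}, using two known facts. First, by~\cite[Lemma~2.1]{CZ}, there is a lacunary sequence of positive integers $(q_n)$ with $\norm{q_n\alpha-\gamma}\le8/q_n$ and $\log q_n\ll_\alpha n$. Second, by Kaufman's construction~\cite{Kau,QR}, for each $s<1$ the set $\Bad$ carries a probability measure $\mu$ that satisfies~\eqref{decay} and has $\mu(J)\ll|J|^s$ for all intervals $J$.

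Let $\mathbb G$ be the set of $\beta\in\Bad$ for which the conclusion of Theorem~\ref{thm1} holds with $x=\beta$. As $C$ does not depend on $\mu$, this one set has full measure for all of Kaufman's measures. It therefore has dimension $1$, by the mass distribution principle. For $\beta\in\mathbb G$ and $\delta\in\bR$, infinitely many $n$ satisfy
\[
 q_n\norm{q_n\alpha-\gamma}\norm{q_n\beta-\delta}\le\frac{8C}n\ll\frac1{\log q_n},
\]
with an implied constant independent of $\beta$ and $\delta$. \qed

\section{The non-covering case}\label{sec_lower}

\subsection*{Reduction to a second moment}

We turn to Theorem~\ref{thm2}. By~\eqref{gap}, the $q_n$ eventually have one sign, which we may take to be positive, and then $q_n\to\infty$. Let $i\ge1$ be so large that $q_n\ge1$ and~\eqref{gap} hold for all $n\ge2^i$. Put $c=\eps/8$ and $\theta=1-2c$. By convexity,
\begin{equation}\label{theta}
 2^{-\eps/2}\le1-(1-2^{-1/2})\eps<\theta .
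\end{equation}

For $j\ge i$ and $2^j<n\le2^{j+1}$, let $I_n(x)\subset\bT$ be the open arc with center $q_nx$ and radius $c2^{-j}\ge c/n$. The surviving sets
\[
 U_j(x):=\bT\setminus\bigcup_{2^i<n\le2^j}I_n(x)\qquad(j\ge i)
\]
are compact and nested, with $U_i(x)=\bT$. If none of them is empty, any point of their intersection can serve as $\delta_0$. Define functions of $x$ by
\[
 \xi_n:=\lambda(U_j\cap I_n)-\frac{2c}{2^j}\lambda(U_j)\quad(2^j<n\le2^{j+1}),
 \qquad S_j:=\sum_{2^j<n\le2^{j+1}}\xi_n .
\]
The union bound gives
\begin{equation}\label{survive}
 \lambda(U_{j+1})\ge\theta\,\lambda(U_j)-S_j .
\end{equation}

\begin{lemma}\label{variance}
For all $j\ge i$ we have $\int_0^1S_j^2\,dx\ll j\,2^{-\eps j}$, with an absolute implied constant.
\end{lemma}

Assume the lemma for the moment. Iterating~\eqref{survive}, we find for every $J\ge i$ that
\[
 \theta^{i-J}\lambda(U_J)\ge1-T_i,\qquad\text{where}\quad T_i:=\sum_{j\ge i}\theta^{-j}|S_j| .
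\]
So the conclusion of Theorem~\ref{thm2} can fail only where $T_i\ge1$. By the Markov and Cauchy--Schwarz inequalities, this set has measure at most
\[
 \int_0^1T_i\,dx\ll\sum_{j\ge i}\sqrt j\,\Big(\frac{2^{-\eps/2}}\theta\Big)^j .
\]
By~\eqref{theta}, the right-hand side tends to $0$ as $i\to\infty$. Theorem~\ref{thm2} follows.

\subsection*{Proof of Lemma~\ref{variance}}

Write $N=2^j$, and note that $|\xi_n|\le1/N$ for $N<n\le2N$. We claim that
\begin{equation}\label{cov}
 \bigg|\int_0^1\xi_m\xi_n\,dx\bigg|\ll\rho:=\frac{q_m}{q_n}\qquad(N<m<n\le2N).
\end{equation}
As $x$ runs through an interval $[y,y+1/q_n]$, each arc $I_\ell(x)$ with $2^i<\ell\le m$ moves by at most $\rho$. So $I_m(x)$ and $U_j(x)$ differ from $I_m(y)$ and $U_j(y)$ by sets of measure at most $2\rho$ and $2N\rho$, respectively. Hence $\xi_m(x)=\xi_m(y)+O(N\rho)$ and $\xi_n(x)=\zeta(x)+O(N\rho)$, where
\[
 \zeta(x):=\lambda\big(U_j(y)\cap I_n(x)\big)-\frac{2c}N\lambda\big(U_j(y)\big).
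\]
Since $|\xi_m|,|\xi_n|\le1/N$, it follows that
\[
 \xi_m(x)\xi_n(x)=\xi_m(y)\zeta(x)+O(\rho).
\]
Meanwhile $I_n(x)$ travels exactly once around the circle, so $\zeta$ has integral zero over $[y,y+1/q_n]$, by Fubini's theorem. Cutting $[0,1]$ into such intervals and a remainder of length less than $1/q_n\le\rho$ proves~\eqref{cov}.

Let $D=(2N)^{1-\eps}\ge1$. By~\eqref{gap}, $q_{\ell+1}/q_\ell\ge1+1/D\ge2^{1/D}$ for $N<\ell<2N$. Thus $\rho\le N^{-3}$ whenever $n-m>3jD$, and by~\eqref{cov} the pairs with $|n-m|>3jD$ contribute $O(1/N)$ to $\int_0^1S_j^2\,dx$. There are $O(jDN)$ other pairs, and each contributes at most $N^{-2}$. The total is $O(jN^{-\eps})$, as required. \qed

\end{document}
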